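\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Po}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sB}{\mathsf B}
\newcommand{\sH}{\mathsf H}
\newcommand{\sS}{\mathsf S}

\title{Minimax goodness-of-fit testing under local differential privacy\\ for every null distribution and every privacy level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lam-Weil, Laurent and Loubes determined the minimax $\mathbb L_2$ separation rate for goodness-of-fit testing under non-interactive local differential privacy when the null is nearly uniform and the privacy parameter is bounded. They left open the case of an arbitrary null. We remove both restrictions. For multinomials, we give a formula for the rate which holds for every null vector, alphabet size, sample size and privacy level, with constants depending only on the error probabilities. For their Besov balls, we obtain the rate at every privacy level and for every square-integrable null. In the high-privacy regime, we then treat all $\mathbb L_r$ distances and all Besov balls with $p>1$ and $sp>1$. Four regimes appear. The rate is found up to constants, except at three or fewer values of $r$, where it is found up to logarithmic factors.
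\end{abstract}

\noindent\textbf{Keywords:} local differential privacy; goodness-of-fit testing; local minimax rates; Besov balls; vector balancing.

\section{Introduction}

Under local differential privacy, each individual randomizes their own record, and the analyst sees only the result. The idea goes back to randomized response \cite{War}, and its cost for estimation was quantified in \cite{DJW}. A parameter $\alpha>0$ bounds what a report may reveal. We study non-interactive mechanisms, where individuals neither communicate nor share randomness.

In goodness-of-fit testing, one decides whether the hidden sample has a prescribed density $f_0$. The difficulty is measured by the minimax separation rate, the smallest distance from $f_0$ at which reliable detection is possible. Without privacy, this rate is $n^{-2s/(4s+1)}$ for alternatives of smoothness $s$ \cite{Ing}. General Besov balls are treated in \cite{LS,IS}, and the dependence on the null for multinomials is studied in \cite{VV,CC}.

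Under privacy, Lam-Weil, Laurent and Loubes \cite{LLL} obtained the rate $(n\alpha^2)^{-2s/(4s+3)}$ over the Besov ball $\B_{s,2,\infty}(R)$, and the rate $d^{1/4}(n\alpha^2)^{-1/2}$ for multinomials with $d$ classes. Their lower bounds concern the uniform null, and the discrete bounds match only for large $n$. The lower bounds also involve $e^{2\alpha}-e^{-2\alpha}$ in place of $\alpha$, which leaves an exponential gap for large $\alpha$. They list arbitrary nulls and larger Besov classes as open problems.

Our contributions are the following.
\begin{itemize}
\item We determine the multinomial rate for every null vector and all $n,d,\alpha$.
\item We determine the rate over $\B_{s,2,\infty}(R)$ for every $f_0\in\mathbb L_2$ and all $n,\alpha$.
\item For $\alpha\le1$, we extend the result to $\mathbb L_r$ separation, $1\le r\le\infty$, and to all balls $\B_{s,p,q}(R)$ with $p>1$ and $sp>1$.
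\end{itemize}

In the discrete case, the closest work is by Berrett and Butucea \cite{BB}. They give null-dependent bounds for $\alpha\le1$. In the $l_2$ norm, their non-interactive bounds differ by polynomial factors, both for large uniform alphabets and for polynomially decaying nulls. We close these gaps. Worst-case rates in total variation are given in \cite{ACT,ACFST}, and Canonne and Lyu \cite{CL} found their dependence on large $\alpha$ for the uniform null.

In the continuous case, \cite{DBB} treats H\"older densities with $\mathbb L_1$ separation. The rate of \cite{LLL} has been extended to two-sample testing \cite{MKK} and to composite nulls \cite{KR}. Butucea, Rohde and Steinberger \cite{BRS} study the quadratic functional and the associated test. Their bounds match up to logarithms for $p\ge2$. For $p<2$, their upper bounds replace $s$ by $s-1/p+1/2$, which loses a power of $n$ in our range.

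Section~\ref{s:set} describes the setting and the main results. Sections~\ref{s:low} and~\ref{s:up} contain the lower and upper bounds. Section~\ref{s:ext} treats other balls and norms, and Section~\ref{s:disc} lists what remains open. Proofs are in the Appendix.

In the discrete case, the constants $c,C$ and those implicit in $\asymp$ depend only on the error probabilities $\gamma,\beta$. In the continuous case they may also depend on $s,p,q,r,R$ and $f_0$. They never depend on $n$ or $\alpha$.

\section{Setting}\label{s:set}

\subsection{Local differential privacy}
Let $X_1,\dots,X_n$ be i.i.d.\ with density $f$. We observe $Z_i\sim Q_i(\cdot|X_i)$, drawn independently, where
\[
Q_i(S|x)\le e^\alpha Q_i(S|x')\qquad\text{for all }i,S,x,x'.
\]
The channel $Q=(Q_1,\dots,Q_n)$ is chosen by the statistician and may depend on $f_0$. We set
\[
\kappa=\frac{(e^\alpha-1)^2}{e^\alpha},\qquad N=n\kappa .
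\]
Thus $N\asymp n\alpha^2$ for $\alpha\le1$, and $N\asymp ne^\alpha$ for $\alpha\ge1$.

\subsection{Discrete and continuous distributions}
The sample space is $\{1,\dots,d\}$, $d\ge2$, with the counting measure, or $[0,1]$ with the Lebesgue measure. Densities and norms refer to this measure.

In the discrete case, we write $\pi,\pi^0$ for $f,f_0$, and $\mathcal D$ for the set of all probability vectors. We order the classes so that $\pi^0_1\ge\dots\ge\pi^0_d$, and put
\[
T_m=\sum_{i>m}\pi^0_i,\qquad v_0=\Big(\sum_{i=1}^d(\pi^0_i)^2(1-\pi^0_i)^2\Big)^{1/2}.
\]

In the continuous case, $f_0$ is a density in $\mathbb L_2([0,1])$. Let $\Pi_j$ be the operator which averages over the dyadic intervals of length $2^{-j}$, and let $\psi=1_{[0,1/2)}-1_{[1/2,1)}$. The $j$-th Haar layer of $g$ is $g_j=(\Pi_{j+1}-\Pi_j)g$. For $s,R>0$ and $1\le p,q\le\infty$, let
\[
|g|_{s,p,q}=\big\|(2^{js}\|g_j\|_p)_{j\ge0}\big\|_{l_q},\qquad
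\B_{s,p,q}(R)=\{f\text{ density}:\ |f-f_0|_{s,p,q}\le R\}.
\]
The class of \cite{LLL} is $\B_{s,2,\infty}(R)$. We call a ball \emph{non-trivial} if it contains a density other than $f_0$. Otherwise there is nothing to test and the rate is zero.

\subsection{Separation rates}
Fix $\gamma,\beta>0$ with $\gamma+\beta<1$. The minimax separation rate $\rho^*_r(\mathcal C)$ is the infimum of the $\rho>0$ for which there exist a channel and a possibly randomized test such that
\[
\Po_{f_0}(\text{reject})\le\gamma,\qquad
\sup_{f\in\mathcal C,\ \|f-f_0\|_r>\rho}\Po_f(\text{accept})\le\beta .
\]
Our $\rho^*_2(\mathcal D)$ corresponds to $\rho_n^*/d^{1/2}$ in \cite{LLL}.

\subsection{Overview of the results}

\paragraph{Continuous case.}
By Theorems~\ref{t:lowc} and~\ref{t:upc}, whenever the ball is non-trivial, we have for all $n\ge1$ and $\alpha>0$
\begin{equation}\label{e:cont}
\rho^*_2(\B_{s,2,\infty}(R))\asymp\rho_{\rm c}:=1\wedge\big[N^{-2s/(4s+3)}\vee n^{-2s/(4s+1)}\big].
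\end{equation}

\paragraph{Comments.}
\begin{enumerate}
\item The null need not be smooth, bounded, or bounded below on any interval.
\item Privacy stops affecting the rate at $\alpha=\frac2{4s+1}\log n+O(1)$. The upper bound of \cite{LLL} reaches the non-private rate only at $\alpha\asymp n^{1/(4s+1)}$.
\end{enumerate}

\paragraph{Discrete case.}
By Theorems~\ref{t:lowd} and~\ref{t:upd}, we have for all $n$, $d$, $\alpha$ and $\pi^0$
\begin{equation}\label{e:disc}
\rho^*_2(\mathcal D)^2\asymp\rho_{\rm d}^2:=1\wedge\Big[\frac1{n^2}+\frac{v_0}n+\min_{1\le m\le d}\Big(\frac{\sqrt m}N+\frac{T_m^2}m\Big)\Big].
\end{equation}

\paragraph{Comments.}
\begin{enumerate}
\item The first two terms form the non-private rate; compare \cite{CC}. The last term is the cost of privacy.
\item For the uniform null,
\[
\rho^*_2(\mathcal D)\asymp1\wedge\big[n^{-1}+d^{-1/4}n^{-1/2}+(d^{1/4}N^{-1/2}\wedge N^{-1/3})\big].
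\]
So the rate stops growing with $d$ at $d\asymp N^{2/3}$. For $\alpha\le1\le N$ and $d\gg N^{2/3}$, the bounds in \cite{LLL,BB} are $(d\log d)^{-1/2}$ from below and $d^{1/4}N^{-1/2}$ from above. Neither has the right order.
\item Let $\pi^0_i\propto i^{-1-b}$ with $b>0$ fixed, let $\alpha\le1\le N$, and let $d$ be large. The rate is $N^{-(2b+1)/(4b+3)}$, whereas the upper bound in \cite{BB} is $N^{-2b/(4b+1)}$.
\end{enumerate}

\section{Lower bound}\label{s:low}

As in \cite{LLL,ACT,BB}, we describe a channel by a linear operator and let the prior depend on it. For integrable $g$, put $Q_ig=\int Q_i(\cdot|x)g(x)\,dx$ and
\[
V_ig=\frac{dQ_ig}{dQ_if_0}-\int g,\qquad Vg=(V_1g,\dots,V_ng)\in\bigoplus_{i=1}^n\mathbb L_2(Q_if_0).
\]
A \emph{prior} is a random function $g$ with finitely many values such that $\int g=0$ and $\E Vg=0$. For fixed $g'$, we write $\Lambda(g')=\log\E\exp\langle Vg,Vg'\rangle$. This is non-negative by Jensen's inequality.

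\begin{lemma}\label{l:cam}
We have $\|Vg\|\le\sqrt N\|g\|_1$. Moreover, there is $\varepsilon=\varepsilon(\gamma,\beta)>0$ with the following property. Suppose that for every channel some prior satisfies
\[
\Po\big(f_0+g\in\mathcal C,\ \|g\|_r\ge\rho\big)\ge1-\varepsilon,\qquad \E\Lambda(g)\le\varepsilon^2 .
\]
Then $\rho^*_r(\mathcal C)\ge\rho$.
\end{lemma}

\begin{theorem}\label{t:lowd}
For all $n,d,\alpha$ and $\pi^0$, we have $\rho^*_2(\mathcal D)\ge c\rho_{\rm d}$.
\end{theorem}

\begin{theorem}\label{t:lowc}
Let $s>0$ and $1\le p,q,r\le\infty$. If $\B_{s,p,q}(R)$ contains a density $f_1\ne f_0$, then $\rho^*_r(\B_{s,p,q}(R))\ge c\rho_{\rm c}$ for all $n$ and $\alpha$. The constant depends on $f_0$ only through $\|f_0\|_2$ and $\|f_1-f_0\|_1$.
\end{theorem}

\paragraph{Sketch of proof.}
Symmetric priors change each probability by at most its own size. To produce a large $l_2$ distance on light classes, mass must instead be gathered on a few of them. We cut the tail of $\pi^0$ into small particles and merge them in pairs, round after round. A vector balancing theorem chooses the direction of each merger so that the channel barely notices it.

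In the continuous case, the negative part of $f_1-f_0$ is smooth and lies below $f_0$. We perturb $f_0$ by multiples of this function.

\section{Definition of the tests and privacy mechanisms}\label{s:up}

\subsection{Privacy mechanisms}

\paragraph{Unary encoding \cite{Wang}.}
Let $G_1,\dots,G_m$ be disjoint sets and $b=1/(e^\alpha+1)$. An individual releases $m$ independent bits. The bit $Z_j$ equals $1$ with probability $1/2$ if $X\in G_j$, and with probability $b$ otherwise. Changing $X$ alters the law of at most two bits, in opposite directions. So likelihood ratios are at most $(1-b)/b=e^\alpha$.

Given $X$, the variable $(Z_j-b)/(1/2-b)$ has mean $1_{G_j}(X)$ and variance $4/\kappa+1_{G_j}(X)$. The resulting vector is therefore unbiased for $(\Po_f(G_j))_j$, and its covariance is at most $\operatorname{diag}(4/\kappa+2\Po_f(G_j))$ in the positive semidefinite order $\preceq$.

\paragraph{Randomized response.}
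A sign computed from $X$ is flipped with probability $b$ and released. Multiplied by $c_\alpha=(e^\alpha+1)/(e^\alpha-1)$, the report is unbiased for that sign, with conditional variance $c_\alpha^2-1=4/\kappa$.

\paragraph{Sign sketch.}
This mechanism is used only in Section~\ref{s:ext}. Fix a deterministic matrix $\Phi\in\{\pm m^{-1/2}\}^{m\times D}$, and let $\Psi(X)=(\psi(DX-x))_{0\le x<D}$. An individual draws a uniform row index $i$. They release $i$ and a randomized response $Z$ for the sign $\sqrt m(\Phi\Psi(X))_i$. Consider the vector whose $i$-th coordinate is $c_\alpha\sqrt m\,Z$ and whose other coordinates vanish. It has mean $\Phi\E_f\Psi(X)$ and second moment matrix $c_\alpha^2I$.

\subsection{Definition of the test}
Let $v$ be an even integer, and form $v$ groups of $\lfloor n/v\rfloor$ individuals. In group $l$, average the unbiased vectors of one mechanism and subtract their null mean. This gives i.i.d.\ vectors $Y^{(1)},\dots,Y^{(v)}\in\mathbb R^m$, whose mean $\Delta$ vanishes under the null. We reject when
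\[
\widehat T_v=\sum_{j=1}^m\prod_{l=1}^vY^{(l)}_j
\]
exceeds its null quantile of order $1-\gamma$.

\subsection{Upper bound for the second kind error}
We say that a test \emph{certifies} an inequality if it rejects with probability at least $1-\beta$ at every $f$ in the class that violates it. Suppose several tests are run on disjoint groups, and we reject when one of them does. Then the levels add up and all their inequalities are certified.

\begin{lemma}\label{l:var}
If $\operatorname{Cov}(Y^{(1)})\preceq\operatorname{diag}(\sigma_j^2)$ and $\tau=(\sum_j\sigma_j^{2v})^{1/2}$, then
\[
\E\widehat T_v=\|\Delta\|_v^v,\qquad \Var\widehat T_v\le2^v\big(\tau^2+\tau^{2/v}\|\Delta\|_v^{2v-2}\big).
\]
\end{lemma}

\begin{corollary}\label{c:hist}
Let $n\ge2$. With unary encoding, $\widehat T_2$ certifies
\[
\|\Delta\|_2^2\le C\Big[\frac1n\Big(\sum_j\Po_{f_0}(G_j)^2\Big)^{1/2}+\frac{\sqrt m}N+\frac1{n^2}\Big].
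\]
\end{corollary}

\subsection{Upper bound in the discrete case}
Let $m$ attain the minimum in \eqref{e:disc}. Start from the blocks $\{2\},\dots,\{d\}$, and keep merging two blocks as long as some pair has total null mass at most $T_m/m$. Half of the individuals apply unary encoding to the final blocks. The others apply randomized response to the event $\{X=1\}$. Each half computes $\widehat T_2$ and tests at level $\gamma/2$.

\begin{theorem}\label{t:upd}
For all $n,d,\alpha$ and $\pi^0$, we have $\rho^*_2(\mathcal D)\le C\rho_{\rm d}$.
\end{theorem}

Merging loses little because probabilities are non-negative: a large excess on one class cannot be cancelled within a light block.

\subsection{Upper bound over Besov balls}
Here we apply unary encoding and $\widehat T_2$ to the dyadic intervals of length $1/D$, where $D\asymp N^{2/(4s+3)}\wedge n^{2/(4s+1)}$.

\begin{theorem}\label{t:upc}
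Let $s>0$, $1\le r\le2\le p\le\infty$ and $1\le q\le\infty$. Then $\rho^*_r(\B_{s,p,q}(R))\le C\rho_{\rm c}$ for all $n$ and $\alpha$. The constant depends on $f_0$ only through $\|f_0\|_2$.
\end{theorem}

\section{Other Besov balls and other norms}\label{s:ext}

In this section, $\alpha\le1$, $N\ge3$, $1<p\le\infty$ and $s>1/p$. We write $\ell=\log N$. For $p<2$, we put $u=(p-1)/(3p-2)\in(0,1/4)$.

A sum of $k$ disjoint Haar bumps of width $1/D$ and $\mathbb L_1$ norm $\mu$ has $\mathbb L_r$ norm $\mu k^{1/r}D^{1-1/r}$. Let $\rho_i$ be this quantity for row $i$ of the following table. Row~3 is used only when $p<2$.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|ccc|c}
i&D&k&\mu&\text{exponent of }1/N\text{ in }\rho_i\\\hline
1&N^{2/(4s+3)}&D&D^{-s-1}&\frac{2s}{4s+3}\\
2&N^{1/(2s+2-1/(p\vee2))}&\sqrt D&N^{-1/2}&\frac{2s+1/r-1/(p\vee2)}{4s+4-2/(p\vee2)}\\
3&(N\ell^{3-12u})^{1/(2s+6u)}&D^{2u}\ell^{4u-2}&(\ell/N)^{1/2}&\frac{s+3u-1+(1-2u)/r}{2s+6u}\\
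4&(N/\ell)^{1/(2s+2-2/p)}&1&(\ell/N)^{1/2}&\frac{s-1/p+1/r}{2s+2-2/p}
\end{array}
\]
Define $r_1\le r_2\le r_3$ by $r_3=p(s+1)$ and
\[
\begin{cases}
r_1=\dfrac{4s+3}{2s+3/p},\quad r_2=r_3,&\text{if }p\ge2,\\[8pt]
r_1=2,\quad r_2=1+2s/3,&\text{if }p<2\text{ and }s>3/2,\\[3pt]
r_1=r_2=\dfrac{4s+3}{3s+(3-2s)/p},&\text{if }p<2\text{ and }s\le3/2.
\end{cases}
\]

\begin{theorem}\label{t:ext}
Let $1\le q,r\le\infty$, and let $\B_{s,p,q}(R)$ be non-trivial. Then
\[
\rho^*_r(\B_{s,p,q}(R))\asymp
\begin{cases}
\rho_1&\text{if }r<r_1,\\
\rho_2&\text{if }r_1<r<r_2,\\
\rho_3&\text{if }r_2<r<r_3,\\
\rho_4&\text{if }r>r_3\text{ or }r=\infty.
\end{cases}
\]
The first line also holds for $r=2$ if $p=2$ or $s>3/2$. At $r\in\{r_1,r_2,r_3\}$, the rate lies between $c\max_i\rho_i$ and $C\ell^C\max_i\rho_i$.
\end{theorem}

\paragraph{Comments.}
\begin{enumerate}
\item For $p=r=\infty$, the rate is $(\ell/N)^{s/(2s+2)}$. More generally, $\rho_4$ has the same exponent as the private estimation rate of \cite{BDKS} in the zone $r>p(s+1)$.
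\item For $r=2$ and $s>3/2$, the rate does not depend on $p$. Without privacy, it deteriorates as soon as $p<2$ \cite{LS}.
\end{enumerate}

\paragraph{Sketch of proof.}
For $p<2$, the sign sketch compresses a Haar layer before noise is added. This relies on Kashin's phenomenon \cite{Kas}; compression was used for private estimation in \cite{Xio}. The least favourable alternatives consist of a few spikes and a small diffuse correction which hides them from the channel. Obtaining the logarithm in $\rho_3$ requires a second correction, constructed in Lemma~\ref{l:mask}.

\section{Discussion}\label{s:disc}

Equations \eqref{e:cont} and \eqref{e:disc} give matching bounds in both settings of \cite{LLL}, for every null and every privacy level. The constants in \eqref{e:disc} are uniform in the null, while those in \eqref{e:cont} are not.

Theorem~\ref{t:ext} is less complete. It does not cover large $\alpha$, $p=1$ or $sp\le1$, and in general it leaves the power of the logarithm open at $r_1,r_2,r_3$. As in \cite{LLL}, our balls are defined with the Haar basis. Our tests use the parameters of the ball, and we do not address adaptation.

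\appendix
\section{Proof of the results}

\subsection{Lower bound: proof of Lemma~\ref{l:cam}}
If $g$ is a density, then $L=dQ_ig/dQ_if_0$ has mean one and lies in $[e^{-\alpha},e^\alpha]$. Taking the expectation of $(e^\alpha-L)(L-e^{-\alpha})\ge0$ gives $\Var L\le\kappa$, so $\|Vg\|\le\sqrt N$. The first claim follows by splitting a general $g$ into its positive and negative parts.

By Markov's inequality, the event
\[
\mathcal E=\{f_0+g\in\mathcal C,\ \|g\|_r\ge\rho,\ \Lambda(g)\le\varepsilon\}
\]
has probability at least $1-2\varepsilon$. Let $\bar\Po$ be the law of the reports under the prior conditioned on $\mathcal E$, and let $(g',\mathcal E')$ be an independent copy of $(g,\mathcal E)$. On $\mathcal E\cap\mathcal E'$, each factor below is an inner product of two likelihood ratios, hence non-negative. Therefore
\[
1+\chi^2(\bar\Po,\Po_{f_0})
=\E\Big[\prod_i(1+\langle V_ig,V_ig'\rangle)\,\Big|\,\mathcal E\cap\mathcal E'\Big]
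\le\frac{\E[e^{\Lambda(g')}1_{\mathcal E'}]}{(1-2\varepsilon)^2}\le\frac{e^\varepsilon}{(1-2\varepsilon)^2}.
\]
For small $\varepsilon$, the total variation distance is then less than $1-\gamma-\beta$. So no test of level $\gamma$ has power $1-\beta$ on all of $\mathcal E$. \qed

The same argument applies to the identity channel if $g$ vanishes wherever $f_0$ does. A lower bound for that channel holds for all channels.

\subsection{Preliminary results}
A random vector $W$ has \emph{proxy} $\sigma^2$ if $\E e^{\langle W,y\rangle}\le e^{\sigma^2\|y\|^2/2}$ for all $y$. It is then centered. If it also lies in a space of dimension $k$, then $\E\|W\|^2\le k\sigma^2$. If $Vg$ has proxy $\sigma^2$, then
\begin{equation}\label{e:sub}
\E\Lambda(g)\le\tfrac12\sigma^2\,\E\|Vg\|^2 .
\end{equation}

We use the main theorem of Bansal, Dadush, Garg and Lovett \cite{BDGL}: \emph{for any Euclidean vectors $w_1,\dots,w_k$ of norm at most $a$, there are random signs $\epsilon_i$ such that $\sum_i\epsilon_iw_i$ has proxy $40a^2$.} We call such signs \emph{balanced}.

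Let $e_1,\dots,e_{2k}$ be densities with disjoint supports, and consider
\begin{equation}\label{e:pair}
g=\sum_{i=1}^k\epsilon_i\mu_i(e_{2i-1}-e_{2i}).
\end{equation}
For a private channel and $\mu_i=\mu$, choose balanced signs for the vectors $\mu V(e_{2i-1}-e_{2i})$. Then \eqref{e:sub} gives
\begin{equation}\label{e:priv}
\E\Lambda(g)\le CN^2k\mu^4 .
\end{equation}
For the identity channel, choose independent uniform signs. The inequality $\cosh t\le e^{t^2/2}$ gives
\begin{equation}\label{e:np}
\Lambda(g)\le\frac{n^2}2\sum_i\mu_i^4\Big(\int\frac{e_{2i-1}^2+e_{2i}^2}{f_0}\Big)^2 .
\end{equation}

\subsection{Lower bound: proof of Theorem~\ref{t:lowd}}
Write $\rho^*=\rho^*_2(\mathcal D)$, and let $e_i$ be the point mass at $i$. We treat the terms of \eqref{e:disc} one by one.

\subsubsection{Two-point bounds and the non-private term}
The vector $(1-\eta)\pi^0+\eta e_d$ is at distance at least $\eta/2$ from $\pi^0$. The two laws of the reports have total variation distance at most $n\eta$ and chi-square divergence at most $e^{4N\eta^2}-1$. Hence
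\begin{equation}\label{e:two}
\rho^{*2}\ge c\big[n^{-2}\vee(1\wedge N^{-1})\big].
\end{equation}

Put $w=(\sum_{i\ge2}(\pi_i^0)^2)^{1/2}$, so that $v_0\le\pi^0_1T_1+w$. We show that $\rho^{*2}$ is at least $c/n$ times each summand. By \eqref{e:two}, we may assume that the summand considered is at least $1/n$.

For the first summand, take $(1-\eta)\pi^0+\eta e_1$ with $\eta^2=c\pi_1^0/(nT_1)\le c$. Its chi-square divergence from $\pi^0$ is $c/n$, and its squared distance is at least $\eta^2T_1^2=c\pi_1^0T_1/n$.

For the second, use \eqref{e:pair} with $\mu_i=\eta\pi^0_{2i}$ and $\eta^2=c/(nw)\le c$, omitting pairs with $\mu_i=0$. Then \eqref{e:np} gives $\Lambda\le2c^2$, while $\|g\|_2^2=2\eta^2\sum_i(\pi^0_{2i})^2\ge\eta^2w^2=cw/n$.

\subsubsection{The private term}
Let $m_*$ be the least $m\ge1$ with $\sqrt m/N\ge T_m^2/m$. The minimum in \eqref{e:disc} is at most $2\sqrt{m_*}/N$, so \eqref{e:two} suffices when $m_*\le2$. Otherwise, put
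\[
m=m_*-1\ge2,\qquad\mu=cN^{-1/2}m^{-1/4},
\]
with $c\le1$ small. Minimality of $m_*$ gives $m\mu<T_m$. We construct a prior such that $\pi^0+g$ is always a probability vector and
\begin{equation}\label{e:goal}
\|g\|_2^2\ge\frac{m\mu^2}8=\frac{c^2\sqrt m}{8N},\qquad \E\Lambda(g)\le CN^2m\mu^4=Cc^4 .
\end{equation}
Lemma~\ref{l:cam} then completes the proof.

If $\pi^0_m\ge\mu/2$, apply \eqref{e:pair} and \eqref{e:priv} to the first $2\lfloor m/2\rfloor$ classes, with amplitude $\mu/2$.

Suppose now that $\pi^0_m<\mu/2$. We use repeated halving, a device from discrepancy theory \cite{LSV} and kernel thinning \cite{DM}. Since $m\mu<T_m$, for a large integer $L$ we have
\[
\sum_{i>m}\lfloor2^L\pi_i^0/\mu\rfloor\ge m2^L .
\]
So we can single out, within the mass of the classes $i>m$, a total of $m2^L$ particles of mass $\mu2^{-L}$. The remaining mass never moves.

For $l=L,L-1,\dots,1$, round $l$ starts with $m2^l$ particles of mass $\mu2^{-l}$. Pair them arbitrarily. A pair located at $x,y$ merges into one particle at $x$ or at $y$, which changes the distribution by $\pm\mu2^{-l}(e_x-e_y)$. Conditionally on the previous rounds, choose balanced signs for the images of these vectors under $V$.

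Let $W_l$ be the image under $V$ of the total change in round $l$. Conditionally on the past, it has proxy $160N\mu^24^{-l}$ and lies in a space of dimension $m2^{l-1}$. Let $g$ be the total change over all rounds. Then $Vg=\sum_lW_l$ is a sum of martingale differences. It has proxy $54N\mu^2$, and
\[
\E\|Vg\|^2=\sum_l\E\|W_l\|^2\le80Nm\mu^2 .
\]
Now \eqref{e:sub} gives the second part of \eqref{e:goal}.

At the end there are $m$ particles of mass $\mu$. A class holding $t\ge1$ of them had null mass below $\mu/2$, so it has gained at least $t\mu/2$. Hence $\|g\|_2^2\ge m\mu^2/4$. \qed

\subsection{Lower bound: proof of Theorem~\ref{t:lowc}}
Let $z=f_1-f_0$ and $h=\max(-z,0)$. Then $0\le h\le f_0$ and $\eta:=\int h=\|z\|_1/2>0$. The operator $\Pi_{j+1}-\Pi_j$ annihilates $\max(-\Pi_jz,0)$, and $t\mapsto\max(-t,0)$ is $1$-Lipschitz. Thus
\[
\|h_j\|_p\le2\|z-\Pi_jz\|_p\le2\sum_{i\ge j}\|z_i\|_p .
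\]
Young's convolution inequality gives $|h|_{s,p,q}\le CR$. Also $\|h\|_p\le\|z\|_p\le CR$.

Let $D$ be a power of two. The dyadic intervals $I$ of length $1/D$ with $\int_Ih\ge\eta/(2D)$ carry at least half of the mass of $h$. By the Cauchy--Schwarz inequality, there are at least $D\eta^2/(4\|f_0\|_2^2)$ of them. We take $D$ at least a constant $D_0$, so that there are two or more.

Pair these intervals, discarding one if necessary. Use \eqref{e:pair} with the densities $e_I=h1_I/\int_Ih$ and the amplitude $\mu=cD^{-s-1}$. Then $g=\phi h$, where $\phi$ is constant on each interval and $\|\phi\|_\infty\le2cD^{-s}/\eta$.

For $2^j\ge D$, we have $g_j=\phi h_j$. For $2^j<D$, we have $\|g_j\|_p\le2\|\phi\|_\infty\|h\|_p$. Therefore $|g|_{s,p,q}\le Cc$. For small $c$ we also have $|g|\le f_0$, so $f_0+g$ belongs to the ball. Moreover, $\|g\|_r\ge\|g\|_1\ge c'D^{-s}$.

By \eqref{e:priv}, balanced signs give $\E\Lambda(g)\le Cc^4N^2D^{-4s-3}$. For the identity channel, note that $\int e_I^2/f_0\le1/\int_Ih\le2D/\eta$. So \eqref{e:np} gives $\Lambda\le Cc^4n^2D^{-4s-1}$. Apply Lemma~\ref{l:cam} once with $D\asymp D_0\vee N^{2/(4s+3)}$ and once with $D\asymp D_0\vee n^{2/(4s+1)}$. \qed

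\subsection{Proof of the upper bounds}

\subsubsection{Proof of Lemma~\ref{l:var}}
The mean follows from independence. Let $\Sigma=\operatorname{Cov}(Y^{(1)})$. By the Schur product theorem, entrywise products satisfy
\begin{equation}\label{e:schur}
0\preceq A\preceq A',\quad0\preceq B\preceq B'\quad\Longrightarrow\quad 0\preceq A\circ B\preceq A'\circ B'.
\end{equation}
Consequently,
\[
\Var\widehat T_v=\sum_{l=1}^v\binom vl\sum_{i,j}\Delta_i^{v-l}(\Sigma_{ij})^l\Delta_j^{v-l}
\le\sum_{l=1}^v\binom vl\sum_j\sigma_j^{2l}\Delta_j^{2v-2l}
\le2^v\sum_j\big(\sigma_j^{2v}+\sigma_j^2\Delta_j^{2v-2}\big).
\]
Finally, $\sigma_j^2\le\tau^{2/v}$ and $\|\Delta\|_{2v-2}\le\|\Delta\|_v$. \qed

\subsubsection{Proof of Corollary~\ref{c:hist}}
Let $a$ be the expression in square brackets, and let $x=\|\Delta\|_2^2$. We may take $\sigma_j^2=C(\Po_f(G_j)/n+1/N)$. Then $\tau\le C(a+\sqrt x/n)\le C(a+\sqrt{ax})$.

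Under the null, the variance is at most $Ca^2$, so the threshold is at most $Ca$. For $x\ge a$, Lemma~\ref{l:var} gives $\Var\widehat T_2\le Cx^2\sqrt{a/x}$. By Chebyshev's inequality, the power is at least $1-\beta$ once $x/a$ is large enough. \qed

\subsubsection{Proof of Theorem~\ref{t:upd}}
The rate is always at most $\sqrt2$, so we may assume $n\ge4$. Put $\delta=\pi-\pi^0$ and $t=T_m/m$.

Randomized response estimates $\pi_1$ with variance $\pi_1(1-\pi_1)+1/\kappa\le v_0+|\delta_1|+1/\kappa$ per individual. The proof of Corollary~\ref{c:hist} therefore certifies
\[
\delta_1^2\le C(v_0/n+1/N+1/n^2).
\]

Next we count the final blocks. At most one has null mass at most $t/2$. At most $m-1$ contain a class $i\le m$. The others lie in the tail and have mass above $t/2$, so there are at most $2m$ of them. This gives at most $3m$ blocks in total.

Every block which is not a singleton has null mass at most $t$, and $\pi_i^0\le1/2$ for $i\ge2$. So the vector of null block masses has norm at most $2v_0+\sqrt{3m}\,t$. Since $\sqrt m\,t/n\le mt^2+n^{-2}$, Corollary~\ref{c:hist} certifies
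\[
\|\Delta\|_2^2\le C\big(v_0/n+\sqrt m/N+mt^2+n^{-2}\big).
\]

On a block $G$ which is not a singleton, we have $\sum_{i\in G}|\delta_i|\le\pi(G)+\pi^0(G)\le|\Delta_G|+2t$. Hence
\[
\sum_{i\ge2}\delta_i^2\le2\|\Delta\|_2^2+24mt^2 .
\]
As $mt^2=T_m^2/m$, the theorem follows. \qed

\subsubsection{Proof of Theorem~\ref{t:upc}}
By inclusion of the balls and monotonicity of the norms, it suffices to take $r=p=2$ and $q=\infty$. The ball is bounded, so we may assume $N\ge1$ and $n\ge2$.

We have $\|f-f_0\|_2^2\le D\|\Delta\|_2^2+CD^{-2s}$ and $\sum_j\Po_{f_0}(G_j)^2\le\|f_0\|_2^2/D$. Corollary~\ref{c:hist} thus certifies
\[
\|f-f_0\|_2^2\le C\Big(\frac{\sqrt D}n+\frac{D^{3/2}}N+\frac D{n^2}+D^{-2s}\Big)\le CD^{-2s}.
\]
The last step uses the choice of $D$, which also gives $D\le Cn^2$. \qed

\subsection{Proof of the lower bounds in Theorem~\ref{t:ext}}

\subsubsection{A masking lemma}
Let $\Omega\succeq0$ be a $D\times D$ matrix with diagonal entries at most $1$. Let $\nu\ge1$ and $\lambda>0$. Let $H$ be the orthogonal projector on the eigenvectors of $\Omega$ with eigenvalue above $\nu$. For a $D\times D$ matrix $G$, put
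\[
A=I-G,\qquad P=(I-H)A,\qquad\Gamma=\lambda P^\top\Omega P .
\]
We write $\|\cdot\|_F$ for the Frobenius norm.

\begin{lemma}\label{l:mask}
\emph{(a)} For $G=0$, we have $\|HA\|_F^2\le D/\nu$ and $\sum_y(\cosh\Gamma_{xy}-1)\le(\cosh\lambda-1)\nu$ for all $x$.

\emph{(b)} There are a matrix $G$ and a set $S$ of at least $D/4$ indices such that
\[
\max_y\sum_x|G_{xy}|\le e^\lambda,\qquad\max_{x,y}|G_{xy}|\le e^{17\lambda}/\nu,\qquad\|HA\|_F^2\le2D/\nu,
\]
and $\sum_{y\in S}(\cosh\Gamma_{xy}-1)\le C\lambda^2\nu$ for all $x\in S$, where $C$ is absolute.
\end{lemma}

\begin{proof}
Let $K=\Omega(I-H)+\nu H$ and $M=A^\top KA$. Then
\[
\tr K\le D,\qquad\|K\|_F^2\le\nu D,\qquad 0\preceq\Gamma\preceq\lambda M,\qquad\|HA\|_F^2\le\tr M/\nu .
\]

(a) The matrix $\Omega'=\Omega(I-H)$ has entries in $[-1,1]$. Its rows have squared norm $(\Omega'^2)_{xx}\le\nu\Omega'_{xx}\le\nu$. Now use $\cosh(\lambda t)-1\le t^2(\cosh\lambda-1)$ for $|t|\le1$.

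(b) \emph{Choice of $G$.} Let $B=\lceil\nu e^{-16\lambda}\rceil$ and
\[
\|Y\|_*=\max\Big\{\max_x\sum_y|Y_{xy}|,\ \max_y\sum_x|Y_{xy}|,\ B\max_{x,y}|Y_{xy}|\Big\}.
\]
This norm is submultiplicative. Let $G$ minimize the continuous coercive function
\[
\mathcal F(G)=\frac12\tr M+\frac1{4\nu}\|M\|_F^2+\frac D\lambda\log(1+\|G\|_*),
\]
and put $M'=M+M^2/\nu\succeq M$. Since $\mathcal F(G)\le\mathcal F(0)\le D$, we get
\[
\|G\|_*\le e^\lambda,\qquad\tr M\le2D,\qquad\|M\|_F^2\le4\nu D,\qquad\tr M'\le4D .
\]
This proves the first three bounds.

Now replace $A$ by $A(I-tY)$ for a small $t>0$. Then $G$ becomes $G+tAY$, and $1+\|G\|_*$ is multiplied by at most $1+t\|Y\|_*$. The first two terms of $\mathcal F$ change by $-t\tr(M'Y)+O(t^2)$. Minimality therefore gives
\begin{equation}\label{e:kkt}
\sum_{x,y}M'_{xy}Y_{xy}\le\frac D\lambda\|Y\|_*\qquad\text{for all }Y .
\end{equation}

\emph{Few entries are large.} Call $(x,y)$ large if $|M'_{xy}|>8/\lambda$. Take a maximal set $E$ of large pairs with at most $B$ pairs in each row and in each column. The matrix $Y=\operatorname{sign}(M')1_E/B$ has $\|Y\|_*\le1$. So \eqref{e:kkt} yields $|E|\le BD/8$.

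Delete the indices whose row or column contains $B$ pairs of $E$. There are at most $D/4$ of them. Delete also the indices with $M'_{xx}>16$, of which there are at most $D/4$. The remaining set $S_1$ has at least $D/2$ elements.

On $S_1^2$, all entries of $M$ and $M'$ lie in $[-16,16]$. By maximality, every large pair in $S_1^2$ belongs to $E$. So each row of $S_1^2$ contains at most $B-1<\nu e^{-16\lambda}$ large pairs.

\emph{Conclusion.} By \eqref{e:schur}, for every $l\ge1$,
\[
\sum_{S_1^2}\Gamma_{xy}^{2l}\le\lambda^{2l}\sum_{S_1^2}M_{xy}^2(M'_{xy})^{2l-2}.
\]
Summing the series of $\cosh$, and separating the large pairs from the others, gives
\begin{align*}
\sum_{S_1^2}(\cosh\Gamma_{xy}-1)
&\le\frac{\lambda^2}2\sum_{S_1^2}M_{xy}^2\cosh(\lambda M'_{xy})\\
&\le\frac{\lambda^2}2\big(4\nu D\cosh8+D\nu e^{-16\lambda}\cdot256e^{16\lambda}\big)\le C\lambda^2\nu D .
\end{align*}
Let $S$ consist of the $\lceil|S_1|/2\rceil$ indices of $S_1$ with the smallest row sums.
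\end{proof}

\subsubsection{Definition of the priors and information bound}
We show that $\rho^*_r\ge c\rho_i$ for each row $i$ and all $r$. Theorem~\ref{t:lowc} covers row~1, and also the case of bounded $N$. So let $N$ be large and $i\in\{2,3,4\}$. Round $D$ to a power of two, which affects only constants. In row~4, replace $k=1$ by a large constant.

Since $s>1/p$, the Haar series of $f_1-f_0$ converges in $\mathbb L_\infty$ for every $f_1$ in the ball. Take $f_1\ne f_0$. Then there are $c_0>0$ and a dyadic interval $I_0$ on which $f_1-f_0\le-c_0$, and hence $f_0\ge c_0$.

Consider the $|I_0|D$ functions $e_x=D\psi(D\cdot-x)$ supported in $I_0$, and let $\Omega_{xy}=\langle Ve_x,Ve_y\rangle/N$. The diagonal is at most $1$ by Lemma~\ref{l:cam}. Apply Lemma~\ref{l:mask} with
\[
\nu=D/m,\qquad\lambda=c^2N\mu^2,
\]
where $m$ is specified below and $c$ is a small constant, chosen last. In rows~2 and~4, use part (a), let $S$ contain all indices, and put $L=\cosh\lambda-1$. In row~3, use part (b) and put $L=\lambda^2$.

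Let $\theta=k/|S|$. Let $\xi_x$, $x\in S$, be independent, equal to $1$ and to $-1$ with probability $\theta/2$ each, and to $0$ otherwise. Set $\xi_x=0$ outside $S$. The prior is
\[
a=P\xi=\xi-G\xi-HA\xi,\qquad g=c\mu\sum_xa_xe_x .
\]
It satisfies $\langle Vg,Vg'\rangle=\xi^\top\Gamma\xi'$. Applying $\E e^{t\xi_x}\le\exp(\theta(\cosh t-1))$ twice, we obtain
\begin{equation}\label{e:info}
\E\Lambda(g)\le\theta\sum_{x\in S}\E[\cosh(\Gamma\xi)_x-1]
\le\theta\sum_{x\in S}\Big[\exp\Big(\theta\sum_{y\in S}(\cosh\Gamma_{xy}-1)\Big)-1\Big]
\le k\big(e^{CkL/m}-1\big).
\end{equation}
This is at most $\varepsilon^2$ when $k^2L/m$ is small.

\subsubsection{Separation and membership in the ball}
We have $\E\|HA\xi\|_2^2\le\theta\|HA\|_F^2\le8km/D$. In row~3 we check below that $\E\|G\xi\|_p^p=o(k)$. In the other rows, $G=0$. By the inequalities of Chebyshev and Markov, the following hold together with probability at least $1-\varepsilon/2$:
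\begin{itemize}
\item $\xi$ has between $k/2$ and $2k$ non-zero entries;
\item $\|HA\xi\|_2^2\le Ckm/D$;
\item in row~3, $\|G\xi\|_p^p\le k/200$.
\end{itemize}
Suppose $m\le c_1D$ for a small constant $c_1$. Then at most $k/4$ coordinates of $G\xi$ or $HA\xi$ exceed $1/4$ in absolute value. So $|a_x|\ge1/2$ for at least $k/4$ indices, and $\|g\|_r=c\mu D^{1-1/r}\|a\|_r\ge c'\rho_i$.

Moreover, $\|g\|_\infty\le|g|_{s,p,q}=c\mu D^{s+1-1/p}\|a\|_p$. Hence $f_0+g$ is a density in the ball for small $c$, provided that
\begin{equation}\label{e:ball}
\mu D^{s+1-1/p}\|a\|_p\le C
\end{equation}
with $C$ independent of $c$. It remains to choose $m$, to verify \eqref{e:ball}, and to check that $k^2L/m$ is small.

\emph{Row 2.} Take $m=c_1D$. Then $\lambda=c^2$ and $k^2L/m\le Cc^4/c_1$. Also $\|a\|_2\le\|\xi\|_2\le CD^{1/4}$.

If $p\le2$, then $\|a\|_p\le CD^{1/p-1/4}$, and \eqref{e:ball} follows from $D^{s+3/4}\asymp\sqrt N$.

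If $p>2$, note that the rows of $I-H$ have norm at most $1$. So $\E e^{\pm ta_x}\le\exp(\theta(\cosh t-1))\le e$ when $e^t=1/\theta$. It follows that $\Po(\|a\|_\infty>4)\le2eD\theta^4\le C/D$. Outside this event, $\|a\|_p\le\|a\|_2^{2/p}\|a\|_\infty^{1-2/p}\le CD^{1/(2p)}$, which gives \eqref{e:ball}.

\emph{Row 3.} Take $m=(\ell k)^2=D^{4u+o(1)}$. Then $\lambda=c^2\ell$ and $k^2L/m=c^4$. Conditioning on the support of $\xi$ and using $p<2$, we get
\[
\E\|G\xi\|_p^p\le\sum_x\E\Big(\sum_yG_{xy}^2\xi_y^2\Big)^{p/2}\le\theta\sum_{y\in S}\sum_x|G_{xy}|^p\le ke^\lambda\Big(\frac{e^{17\lambda}}\nu\Big)^{p-1}.
\]
This is $o(k)$ for small $c$, because $p>1$, $e^\lambda=N^{c^2}$ and $\nu=D^{1-4u+o(1)}$.

By H\"older's inequality, $\|a\|_p\le C(k^{1/p}+D^{1/p-1}\sqrt{km})$. The entries of row~3 satisfy
\begin{equation}\label{e:row3}
\mu k^{1/p}D^{s+1-1/p}\asymp1,\qquad\mu\,\ell\,k^{3/2}D^s\asymp1,
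\end{equation}
and \eqref{e:ball} follows.

\emph{Row 4.} Take $m=D^{(2-2/p)\wedge(1/2)}$. Then $L\le N^{c^2}$, so $k^2L/m\to0$ for small $c$. Also $\|a\|_p\le\|\xi\|_1+D^{(1/p-1/2)_+}\|H\xi\|_2\le C$, which gives \eqref{e:ball}.

In each case Lemma~\ref{l:cam} applies. \qed

\subsection{Proof of the upper bounds in Theorem~\ref{t:ext}}
Write $g=f-f_0$. It is uniformly bounded over the ball, so we may assume that $N$ is large. Choose $J\le C\ell$ such that $\sum_{j>J}\|g_j\|_\infty\le1/N$ throughout the ball.

\subsubsection{Bounds on one layer}
Fix $j\le J$ and $D=2^j$, and let $c\ell^{-2}\le w\le1$. We claim that a test of level $\gamma w$, using a fraction $w$ of the individuals, can certify any of the following bounds up to a factor $Cw^{-C}$. The last column records the reciprocal of the norm index and the exponent of $D$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\text{name}&\text{bound}&\text{point}\\\hline
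\sB&\|g_j\|_p\le D^{-s}&(1/p,\,-s)\\
\sB_1&\|g_j\|_1\le D^{-s}&(1,\,-s)\\
\sB_\infty&\|g_j\|_\infty\le D^{1/p-s}&(0,\,1/p-s)\\
\sH_v\ (v\text{ even})&\|g_j\|_v\le D^{1-1/(2v)}N^{-1/2}&(1/v,\,1-1/(2v))\\
\sH_1&\|g_j\|_1\le D^{3/4}N^{-1/2}&(1,\,3/4)\\
\sH_\infty&\|g_j\|_\infty\le D(\ell/N)^{1/2}&(0,\,1)\\
\sS\ (p<2)&\|g_j\|_2\le D^{1/2-s/3}N^{-1/3}&(1/2,\,1/2-s/3)
\end{array}
\]

The first three hold throughout the ball.

Since $\alpha\le1$, unary encoding and the sign sketch both give $\operatorname{Cov}(Y^{(1)})\preceq C(Nw)^{-1}I$ for every $f$. By Lemma~\ref{l:var} and Chebyshev's inequality, $\widehat T_v$ certifies
\begin{equation}\label{e:cert}
\|\Delta\|_v^v\le Cw^{-C}\sqrt m\,N^{-v/2}.
\end{equation}
With unary encoding of the $2D$ dyadic intervals, $\|g_j\|_v\le2(2D)^{1-1/v}\|\Delta\|_v$. This gives $\sH_v$, and $\sH_1$ follows from $\sH_2$.

Each coordinate of an individual's estimate is bounded by $C/\alpha$, and $\log D\le C\ell$. Hoeffding's inequality thus gives $\|Y^{(1)}-\Delta\|_\infty\le C(\ell/(Nw))^{1/2}$ with probability at least $1-1/N$. Thresholding $\|Y^{(1)}\|_\infty$ therefore certifies $\sH_\infty$.

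For $\sS$, let $\delta=\int\Psi g$, so that $\|g_j\|_v=D^{1-1/v}\|\delta\|_v$ for all $v$. Put $y=(ND^s)^{-1/3}$ and $K=D^{-s}/y=Ny^2$. If $\|\delta\|_2\ge Ry$, then $\delta/\|\delta\|_2$ belongs to
\[
\mathcal T=\{x\in\mathbb R^D:\ \|x\|_2=1,\ D^{1-1/p}\|x\|_p\le K\}.
\]
If $K<1$, this set is empty and no test is needed.

Otherwise we use the matrix deviation inequality \cite[Theorem~9.1.1]{Ver}. If $\Phi$ has independent uniform entries $\pm m^{-1/2}$ and $\zeta$ is a standard Gaussian vector, it states that
\[
\E\sup_{x\in\mathcal T}\big|\|\Phi x\|_2-\|x\|_2\big|\le Cm^{-1/2}\,\E\sup_{x\in\mathcal T}|\langle\zeta,x\rangle| .
\]
By H\"older's inequality and $p>1$, the last expectation is at most $CK$. So some fixed $\Phi$ with $m\le CK^2$ rows satisfies $\|\Phi x\|_2\ge1/2$ on $\mathcal T$. The corresponding sign sketch has $\Delta=\Phi\delta$ and $\sqrt m/N\le Cy^2$. Hence \eqref{e:cert} with $v=2$ certifies $\|\delta\|_2\le Cw^{-C}y$, which is $\sS$.

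\subsubsection{Summing the layers}
Let $(D_i,k_i,\mu_i)$ be row $i$ of the table in Section~\ref{s:ext}. Call a bound on the $\mathbb L_v$ norm \emph{tight for row $i$} if its value at $D=D_i$ is $\mu_ik_i^{1/v}D_i^{1-1/v}$.

Suppose that the segment joining the points of two tight bounds contains $(1/r,t)$. Then H\"older's inequality combines these two bounds into
\begin{equation}\label{e:interp}
\|g_j\|_r\le Cw^{-C}\rho_i\,(2^j/D_i)^t .
\end{equation}

The next table lists two polygonal lines for each range of $r$. Direct substitution, using \eqref{e:row3} for row~3, shows that all their vertices are tight for the row concerned. Here $v$ is a large even integer.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|l}
i&\text{range}&\text{line giving }t>0&\text{line giving }t<0\\\hline
1&r<r_1,\ p\ge2&\sB\,\sH_2\,\sH_1&\sB\,\sB_1\\
1&r<r_1,\ p<2&\sH_2\,\sH_1&\sS\,\sB\,\sB_1\\
2&r_1<r<r_2,\ p\ge2&\sH_v\,\sH_2&\sH_v\,\sB\,\sH_2\\
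2&r_1<r<r_2,\ p<2&\sH_v\,\sH_2&\sH_v\,\sS\\
3&r_2<r<r_3&\sH_\infty\,\sS\,\sB&\sH_\infty\,\sB\\
4&r>r_3&\sH_\infty\,\sB&\sB_\infty\,\sB
\end{array}
\]
To check the signs, note that the point of $\sH_v$ tends to that of $\sH_\infty$ as $v\to\infty$, and that the relevant segments cross $t=0$ as follows:
\begin{itemize}
\item $\sH_\infty\sB$ crosses at $1/r_3$;
\item $\sB\sH_2$ crosses at $1/r_1$ when $p\ge2$;
\item $\sH_\infty\sS$ crosses at $1/r_2$ when $p<2$ and $s>3/2$;
\item $\sS\sB$ crosses at $1/r_1=1/r_2$ when $p<2$ and $s\le3/2$.
\end{itemize}
For $r=\infty$, the bounds $\sH_\infty$ and $\sB_\infty$ give both signs directly. For $r=2$, so do $\sH_2$ and $\sB$ when $p=2$, and $\sH_2$ and $\sS$ when $p<2$ and $s>3/2$.

At each layer $j\le J$, run the required tests on disjoint groups with weight $w_j=c(1+|j-\log_2D_i|)^{-2}$. There are at most four tests per layer, and we choose $c$ so that all weights sum to at most one. The combined test has level $\gamma$.

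Use \eqref{e:interp} with $t>0$ when $2^j\le D_i$, and with $t<0$ otherwise. For some $t_0>0$, the test certifies
\[
\|g\|_r\le\frac1N+C\rho_i\sum_{j\le J}w_j^{-C}\,2^{-t_0|j-\log_2D_i|}\le C\rho_i .
\]

Finally, each of $r_1,r_2,r_3$ is an endpoint of the range of row~1, 3 or~4. There the same lines give the signs with weak inequalities, and the sum is at most $C\ell^C$. \qed

\end{document}
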